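\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{xspace}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\bcc}{\textsc{Binary Constrained Clustering}\xspace}
\newcommand{\eps}{\varepsilon}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\hd}{d_H}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\opt}{\mathsf{OPT}}
\newcommand{\best}{\mathsf{best}}
\newcommand{\E}{\mathbf{E}}

\title{A Short Proof of the Linear-Time Approximation Scheme\\
for Binary Constrained Clustering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
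\maketitle

\begin{abstract}
Fomin, Golovach, Lokshtanov, Panolan and Saurabh proved that clustering $n$
binary vectors of dimension $m$ around $k$ centers, with an arbitrary constraint
on each coordinate of the centers, admits a randomized linear-time approximation
scheme. Their theorem covers low-rank approximation of binary matrices over
GF(2) and over the Boolean semiring. We give a short, self-contained proof, with
the better running time $(k/\eps)^{\OO(k/\eps^2)}\cdot nm$. The algorithm is a
single loop: use the current solution to draw a small weighted sample, compute
the best centers for that sample, and keep them if they are an improvement. The
analysis needs only the triangle inequality, the variance of a sample mean, and
Markov's inequality.
\end{abstract}

\section{Introduction}

We revisit the clustering problem that Fomin, Golovach, Lokshtanov, Panolan and
Saurabh~\cite{FGLPS} introduced in order to approximate binary matrices by
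matrices of low rank. Its centers cannot be chosen separately, because in every
coordinate their $k$ bits must form one of a given list of patterns.

\begin{definition}[Solution]
Let $\cR=(R_1,\dots,R_m)$ be nonempty relations $R_i\subseteq\{0,1\}^k$. A
\emph{solution} is a tuple $C=(c_1,\dots,c_k)$ of vectors in $\{0,1\}^m$, called
\emph{centers}, such that $(c_1[i],\dots,c_k[i])\in R_i$ for every
coordinate~$i$.
\end{definition}

For instance, if $k=2$ and every $R_i$ is $\{(0,1),(1,0)\}$, the solutions are
the pairs of complementary vectors. We write $\hd(x,y)$ for the Hamming distance
and $\hd(x,C)$ for the distance from $x$ to a nearest vector of $C$.

\medskip
\noindent\fbox{\begin{minipage}{.96\textwidth}
\bcc\\
\textbf{Input:} A set $X$ of $n$ vectors in $\{0,1\}^m$ (repetitions are
allowed), an integer $k\ge1$, and nonempty $k$-ary relations
$\cR=(R_1,\dots,R_m)$.\\
\textbf{Task:} Find a solution $C$ for which $\sum_{x\in X}\hd(x,C)$ is as small
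as possible.
\end{minipage}}
\medskip

Throughout, $0<\eps\le\frac12$; for a larger $\eps$ one runs the algorithms with
$\eps=\frac12$. On the way to the main theorem we obtain a deterministic scheme.

\begin{theorem}\label{thm:det}
For $n\ge2$, a $(1+\eps)$-approximate solution to \bcc can be computed
deterministically in time $m\cdot n^{\OO(k/\eps^2)}$.
\end{theorem}

The purpose of the paper is a short proof of the next statement.

\begin{theorem}\label{thm:main}
\bcc has a randomized algorithm that runs in time
$(k/\eps)^{\OO(k/\eps^2)}\cdot nm$ and returns a $(1+\eps)$-approximate solution
with probability at least $\frac23>1-\frac1e$.
\end{theorem}

The main theorem of~\cite{FGLPS} is the same statement with success probability
$1-\frac1e$ and running time
\[
2^{\OO\left(\frac{k^4}{\eps^2}\log\frac1\eps\right)}\cdot
\left(\frac1\eps\right)^{\OO\left(\frac{k}{\eps^2}\log\frac1\eps\right)}\cdot nm .
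\]
It follows from Theorem~\ref{thm:main}, since
$(k/\eps)^{\OO(k/\eps^2)}=2^{\OO(k\log k/\eps^2)}\cdot(1/\eps)^{\OO(k/\eps^2)}$
and $\log\frac1\eps\ge1$. Likewise, Theorem~\ref{thm:det} implies the
deterministic bound $m\cdot n^{\OO(k^2\eps^{-2}\log(1/\eps))}$ of~\cite{FGLPS}.

\subsection{Applications of the main theorem}

\paragraph{Low-rank approximation.}
Given a binary $m\times n$ matrix $\mathbf A$ and an integer $r$, one looks for
$\mathbf U\in\{0,1\}^{m\times r}$ and $\mathbf V\in\{0,1\}^{r\times n}$ such that
$\mathbf{UV}$ differs from $\mathbf A$ in as few entries as possible. The product
is taken over GF(2) or over the Boolean semiring. We recall the reduction
from~\cite{FGLPS}. Let $X$ consist of the columns of $\mathbf A$, index $k=2^r$
centers by the vectors $\lambda\in\{0,1\}^r$, and let every $R_i$ be
$\{(u^\intercal\lambda)_{\lambda}: u\in\{0,1\}^r\}$. The solutions are exactly
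the tuples $(\mathbf U\lambda)_\lambda$, and choosing a nearest center for each
column amounts to choosing the best $\mathbf V$ for $\mathbf U$.

\begin{corollary}
For rank-$r$ approximation of a binary matrix over {\rm GF(2)} or over the
Boolean semiring, a $(1+\eps)$-approximation can be found with probability at
least $\frac23$ in time $(2^r/\eps)^{\OO(2^r/\eps^2)}\cdot nm$.
\end{corollary}

\paragraph{Binary clustering.}
The choice $R_i=\{0,1\}^k$ gives \textsc{Binary $k$-Means}, so both theorems
apply to that problem unchanged.

\subsection{Previous work}

\paragraph{Sampling and peeling.}
The proof of Fomin et al.~\cite{FGLPS} has two parts. The first shows that good
centers can be computed from the cluster sizes and
$\Theta(k\eps^{-2}\log\frac1\eps)$ uniform samples per cluster. It uses tail
estimates in two regimes and a union bound over the tuples of a relation. The
second and longer part reaches the small clusters by the peeling method of Kumar,
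Sabharwal and Sen~\cite{KSS}. Centers are fixed for one group of heavy clusters
at a time, nearby vectors are deleted, and one has to prove that the centers
fixed so far still extend to a good solution. Independently, Ban et
al.~\cite{Ban} used similar ideas to obtain an almost linear-time scheme for the
low-rank problems.

\paragraph{Distance sampling.}
The closest earlier algorithm to ours is due to Bhattacharya, Goyal, Jaiswal and
Kumar~\cite{BGJK}. They avoid peeling by sampling vectors in proportion to their
distance from a constant-factor approximation, which serves all clusters at
once. Their proof takes both that approximation and the sampling lemma
of~\cite{FGLPS} as black boxes. They also enumerate the approximate cluster
sizes, so their running time
$2^{\tilde\OO(k^2/\eps^2)}\cdot nm(\log n)^k$ is not linear.

\paragraph{Coresets.}
On binary vectors the Hamming distance is the squared Euclidean distance. One can
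therefore compute a coreset for Euclidean $k$-means and try all its partitions.
El Ghazi et al.~\cite{EEHS} do this for Hamming clustering without constraints,
and the method also allows constraints on the centers. The work then lies in the
existence of coresets of size independent of $n$ and $m$, which is proved by
dimension reduction or chaining; see Bansal et al.~\cite{BCPSS}. We use no such
theorem.

\subsection{Our approach}

\paragraph{Sampling lemma.}
For a fixed partition of $X$, the best solution is the one nearest to the tuple
of cluster means in a weighted Euclidean norm. Sample means are close to cluster
means, as in the work of Inaba, Katoh and Imai~\cite{IKI}. By the triangle
inequality, the solution nearest to the sample means is then almost as good,
whatever the constraints are. Thus $\OO(1/\eps^2)$ samples per cluster suffice
(Lemma~\ref{lem:sampling}).

\paragraph{Linear-time algorithm.}
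Suppose that the current solution $B$ is about as good as the best possible use
of $\ell-1$ centers. If an $\ell$-th center helps very little, then $B$ is
already good for $\ell$ centers. If it helps noticeably, then a distribution
computed from $B$ dominates a constant multiple of the uniform distribution on
\emph{each} of the $\ell$ optimal clusters, however small
(Lemma~\ref{lem:dominate}). This provides the samples. It also provides the
cluster sizes, because a typical vector of a cluster $P$ then has probability
about $1/|P|$ (Lemma~\ref{lem:round}). So at most $k$ lucky rounds lead from an
arbitrary solution to a nearly optimal one. No initial approximation is needed,
no center is ever fixed, and no vector is deleted.

The ingredients of Lemma~\ref{lem:dominate} are known. The dichotomy above is the
irreducibility of~\cite{KSS}, which was adapted to constrained centers
in~\cite{FGLPS}. The distribution and inequality~\eqref{eq:upper} come from the
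sensitivity sampling of Langberg and Schulman~\cite{LS}.
Inequality~\eqref{eq:lower} is the center-deletion argument of Awasthi, Blum and
Sheffet~\cite{ABS}. For $k$-means, Jaiswal, Kumar and Sen~\cite{JKS} used
irreducibility to dominate the uniform distribution on one new cluster at a time,
and Lattanzi and Sohler~\cite{LaS} improved a current solution by sampling from
it. What we add is the combination, in which the algorithm's own previous
solution yields the samples and the sizes of all clusters simultaneously.

Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:sampling} proves the
sampling lemma, and Section~\ref{sec:ptas} deduces Theorem~\ref{thm:det}.
Sections~\ref{sec:irreducible} and~\ref{sec:final} prove Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

Let $[k]=\{1,\dots,k\}$, and let logarithms be binary. We put
$\cost(Y,C)=\sum_{x\in Y}\hd(x,C)$ and denote by $\opt$ the least value of
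$\cost(X,C)$ over all solutions. Repeated vectors count as distinct elements, and
parts of a partition may be empty. We use the parameters
\[
\eta=\frac{\eps}{8},\qquad
s=\left\lceil\frac{8}{\eta^2}\right\rceil,\qquad
\delta=\frac{\eta}{k},\qquad
\gamma=\frac{\delta}{24k}.
\]
Arithmetic on integers polynomially bounded in $n,m,k,1/\eps$ takes constant
time, and so does drawing a uniform integer from a range of such size.

\paragraph{Probability.}
We use Markov's inequality in the form $\Pr(Z>a\,\E[Z])\le1/a$, for $Z\ge0$ and
$a>0$. Let $\|\cdot\|$ be the Euclidean norm. For a nonempty multiset $Y$ of
binary vectors with mean $\bar y$, let
$\var(Y)=\frac1{|Y|}\sum_{x\in Y}\|x-\bar y\|^2$. For binary $x$ and $c$ we have
$\hd(x,c)=\|(x-\bar y)-(c-\bar y)\|^2$. Expanding the square and averaging over
$x\in Y$ gives
\begin{equation}\label{eq:mean}
\frac{\cost(Y,\{c\})}{|Y|}=\var(Y)+\|c-\bar y\|^2 .
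\end{equation}
If $z$ is the mean of $s$ independent uniform elements of $Y$, then the cross
terms in $\|z-\bar y\|^2$ have expectation zero, and so
\begin{equation}\label{eq:var}
\E\bigl[\|z-\bar y\|^2\bigr]=\var(Y)/s .
\end{equation}

\section{Sampling from known clusters}\label{sec:sampling}

We turn samples into centers by the same rule as~\cite{FGLPS}.

\begin{definition}[Best solution for a sample]
Let $S=(S_1,\dots,S_k)$, where each $S_j$ is a sequence of $s$ vectors of $X$,
and let $w=(w_1,\dots,w_k)$ be nonnegative integers. Then $\best(S,w)$ is the
lexicographically first solution $C$ that minimizes
$\sum_{j}w_j\cost(S_j,\{c_j\})$.
\end{definition}

A sequence $S_j$ with $w_j=0$ has no influence on $\best(S,w)$. Both the
objective and the constraints split over the coordinates. For coordinate $i$ it
is enough to count the ones in each $S_j$ and try every tuple of $R_i$. Hence
$\best(S,w)$ can be computed in time $\OO(k(s+2^k)m)$.

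\begin{lemma}[Sampling Lemma]\label{lem:sampling}
Let $P_1,\dots,P_k$ be a partition of $X$, let $C^*$ be a solution, and let
$V=\sum_j\cost(P_j,\{c_j^*\})$. Suppose that $|P_j|\le w_j\le(1+\eta)|P_j|$ for
all $j$. For every nonempty $P_j$, let $S_j$ consist of $s$ independent uniform
elements of $P_j$. Then, with probability at least $\frac12$, the solution
$C=\best(S,w)$ satisfies $\cost(X,C)\le(1+\eta)^3V$.
\end{lemma}

\begin{proof}
Empty parts have weight zero, and we omit their indices from all sums and tuples.
Let $\mu=(\mu_j)$ and $\nu=(\nu_j)$ be the tuples of means of the $P_j$ and of
the $S_j$. For a tuple $A=(a_j)$ of real vectors, define the norm
$\|A\|_w=(\sum_jw_j\|a_j\|^2)^{1/2}$. Put $\sigma^2=\sum_jw_j\var(P_j)$.
By~\eqref{eq:mean}, every solution $A$ satisfies
\begin{equation}\label{eq:F}
F(A):=\sum_j\frac{w_j}{|P_j|}\cost(P_j,\{a_j\})=\sigma^2+\|A-\mu\|_w^2 .
\end{equation}
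The bounds on $w$ give $\cost(X,C)\le F(C)$ and $F(C^*)\le(1+\eta)V$.

By~\eqref{eq:mean} applied to the $S_j$, the objective minimized by $\best(S,w)$
is $s\|A-\nu\|_w^2$ plus a term that does not depend on $A$. Hence
$\|C-\nu\|_w\le\|C^*-\nu\|_w$. With $\Delta=\|\nu-\mu\|_w$, the triangle
inequality gives
\[
\|C-\mu\|_w\le\|C-\nu\|_w+\Delta\le\|C^*-\nu\|_w+\Delta\le\|C^*-\mu\|_w+2\Delta .
\]
Squaring and using~\eqref{eq:F}, we get
\[
F(C)\le F(C^*)+4\Delta\|C^*-\mu\|_w+4\Delta^2
\le\bigl(\sqrt{F(C^*)}+2\Delta\bigr)^2 .
\]
By~\eqref{eq:var} and~\eqref{eq:F}, $\E[\Delta^2]=\sigma^2/s\le\eta^2F(C^*)/8$.
So, by Markov's inequality, $2\Delta\le\eta\sqrt{F(C^*)}$ with probability at
least $\frac12$. In that case
$\cost(X,C)\le(1+\eta)^2F(C^*)\le(1+\eta)^3V$.
\end{proof}

\section{Warm up: Proof of Theorem~\ref{thm:det}}\label{sec:ptas}

Apply Lemma~\ref{lem:sampling} to an optimal solution and its clusters $P_j$,
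with $w_j=|P_j|$. It shows that
$\cost(X,\best(S,w))\le(1+\eta)^3\opt\le(1+\eps)\opt$ for some $S\in(X^s)^k$ and
$w\in\{0,\dots,n\}^k$. We try all $n^{sk}(n+1)^k$ pairs $(S,w)$ and return the
cheapest solution found. Each pair takes time $\OO(k(s+2^k+n)m)$, so for $n\ge2$
the total is $m\cdot n^{\OO(k/\eps^2)}$. \qed

\section{Sampling irreducible instances}\label{sec:irreducible}

To avoid exhaustive search we have to sample from clusters that we do not know.
We do so with the following distribution.

\begin{definition}[Distribution $\pi_B$]
Let $B$ be a solution with $\cost(X,B)>0$. Partition $X$ by assigning each vector
to a nearest center of $B$. Let $h\le k$ be the number of nonempty parts, and let
$Y(x)$ be the part containing $x$. For $x\in X$ we set
\[
\pi_B(x)=\frac1{h+1}\left(\frac{\hd(x,B)}{\cost(X,B)}+\frac1{|Y(x)|}\right).
\]
\end{definition}

Thus $\pi_B$ is the average of $h+1\le2k$ probability distributions: one
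proportional to the distance from $B$, and the uniform distribution on each
nonempty part. After $\OO(knm)$ preprocessing, a draw from $\pi_B$ takes time
$\OO(n)$.

\begin{definition}[$\opt_\ell$ and $\ell$-optimal clusters]\label{def:optl}
For $\ell\in[k]$, let $\opt_\ell$ be the minimum of
$\cost(X,\{c^*_j:j\in I\})$ over all solutions $C^*$ and all sets $I\subseteq[k]$
of size $\ell$. Fix a pair $(C^*,I)$ attaining the minimum, and assign each
vector of $X$ to an index $j\in I$ with $c_j^*$ nearest to it. The resulting
parts $P_1,\dots,P_k$, with $P_j=\emptyset$ for $j\notin I$, are the
\emph{$\ell$-optimal clusters}.
\end{definition}

Note that $\sum_j\cost(P_j,\{c_j^*\})=\opt_\ell$ and that $\opt_k=\opt$.

\begin{lemma}\label{lem:dominate}
Let $\ell\in[k]$ and let $B$ be a solution with $\cost(X,B)>0$. If $\ell\ge2$,
assume that
\begin{equation}\label{eq:hyp}
\cost(X,B)\le2\,\opt_{\ell-1}
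\qquad\text{and}\qquad
\opt_{\ell-1}\ge(1+\delta)\opt_\ell .
\end{equation}
Then $\pi_B(x)\ge\gamma/|P_j|$ for every $\ell$-optimal cluster $P_j$ and every
$x\in P_j$.
\end{lemma}

\begin{proof}
If $\ell=1$, then $P_j=X$ and $\pi_B(x)\ge1/(2kn)\ge\gamma/n$. So let $\ell\ge2$.
With $(C^*,I)$ as in Definition~\ref{def:optl}, put
$D=\{c_i^*:i\in I\setminus\{j\}\}$ and $W=\cost(X,D)$. Since
$W\ge\opt_{\ell-1}$, assumption~\eqref{eq:hyp} gives
\[
0<\cost(X,B)\le2W
\qquad\text{and}\qquad
W-\opt_\ell\ge W-\frac{W}{1+\delta}\ge\frac{\delta W}{2}.
\]
We bound $\hd(x,D)$ from both sides.

Deleting the center $c_j^*$ raises the cost of each vector of $P_j$ by at most
$\hd(c_j^*,D)$ and does not affect the other vectors. Moreover,
$\hd(c_j^*,D)\le\hd(c_j^*,x)+\hd(x,D)\le2\hd(x,D)$, because $x\in P_j$. Therefore
\begin{equation}\label{eq:lower}
\frac{\delta W}{2}\le W-\opt_\ell\le2\,|P_j|\,\hd(x,D).
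\end{equation}

Every $y\in Y(x)$ is assigned to the same center of $B$ as $x$, so
$\hd(x,D)\le\hd(x,B)+\hd(y,B)+\hd(y,D)$. Averaging over $y\in Y(x)$ and using
$\cost(X,B)\le2W$, we obtain
\begin{equation}\label{eq:upper}
\begin{aligned}
\hd(x,D)&\le\hd(x,B)+\frac{\cost(X,B)+W}{|Y(x)|}\\
&\le3W\left(\frac{\hd(x,B)}{\cost(X,B)}+\frac1{|Y(x)|}\right)
\le6kW\,\pi_B(x).
\end{aligned}
\end{equation}
As $W>0$, inequalities~\eqref{eq:lower} and~\eqref{eq:upper} give
$\pi_B(x)\ge\delta/(24k|P_j|)=\gamma/|P_j|$.
\end{proof}

\section{Putting the pieces together: Proof of Theorem~\ref{thm:main}}
\label{sec:final}

Let $p=\frac12\gamma^{k(s+3)}$ and $T=\lceil3k/p\rceil$. We analyze
Algorithm~\ref{alg:main}, and call an iteration of its outer loop a \emph{round}.

\begin{algorithm}[ht]
\DontPrintSemicolon
\KwIn{An instance $(X,k,\cR)$ and $0<\eps\le\frac12$.}
\KwOut{A solution $B$.}
$B\gets$ any solution (take one tuple from each $R_i$)\;
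\For{$t=1,\dots,T$}{
  \lIf{$\cost(X,B)=0$}{\KwRet $B$}
  \For{$j=1,\dots,k$}{
    draw from $\pi_B$ a sequence $S_j$ of $s$ vectors and one more vector $y_j$\;
    with probability $\frac12$ set $w_j\gets0$; otherwise draw $w_j$ uniformly
    from $\{1,\dots,\lfloor4/\pi_B(y_j)\rfloor\}$\;
  }
  $C\gets\best(S,w)$\;
  \lIf{$\cost(X,C)<\cost(X,B)$}{$B\gets C$}
}
\KwRet $B$\;
\caption{Approximation scheme for \bcc. Every draw uses fresh, independent
randomness.}
\label{alg:main}
\end{algorithm}

\subsection{Analyzing one round}

\begin{lemma}\label{lem:round}
Let $\ell$ and $B$ satisfy the assumptions of Lemma~\ref{lem:dominate}. Then, with
probability at least $p$, a round that starts with $B$ computes a solution $C$
with $\cost(X,C)\le(1+\eta)^3\opt_\ell$.
\end{lemma}

\begin{proof}
Let $P_1,\dots,P_k$ be the $\ell$-optimal clusters and let $n_j=|P_j|$. Call
$w_j$ \emph{accurate} if $n_j\le w_j\le(1+\eta)n_j$.

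We first show that $w_j$ is accurate with probability at least $\gamma^3$. If
$n_j=0$, this probability is $\frac12$. Let $n_j>0$. Since $\pi_B$ sums to one,
fewer than $n_j/2$ vectors have probability above $2/n_j$. By
Lemma~\ref{lem:dominate}, at least $n_j/2$ vectors $y\in P_j$ therefore satisfy
\[
\gamma/n_j\le\pi_B(y)\le2/n_j ,
\]
and $y_j$ is one of them with probability at least $\gamma/2$. In that case
$2n_j\le\lfloor4/\pi_B(y_j)\rfloor\le4n_j/\gamma$. So the range from which $w_j$
is drawn has at most $4n_j/\gamma$ elements and contains all
$\lfloor\eta n_j\rfloor+1>\eta n_j$ accurate values. Altogether, $w_j$ is
accurate with probability at least
$\frac12\cdot\frac\gamma2\cdot\frac{\eta\gamma}{4}\ge\gamma^3$, as
$\gamma\le\eta/24$. By independence, all $k$ weights are accurate with
probability at least $\gamma^{3k}$.

Now fix accurate weights; the sequences $S_j$ are independent of them. Let
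$K=\{j:n_j>0\}$. The weights outside $K$ are zero, so $C$ is determined by
$(S_j)_{j\in K}$. By Lemma~\ref{lem:sampling}, at least half of the
$\prod_{j\in K}n_j^s$ outcomes in $\prod_{j\in K}P_j^s$ give
$\cost(X,C)\le(1+\eta)^3\opt_\ell$. By Lemma~\ref{lem:dominate}, the algorithm
draws each of these outcomes with probability at least
$\prod_{j\in K}(\gamma/n_j)^s$. Their total probability is thus at least
$\frac12\gamma^{ks}$, and the round succeeds with probability at least
$\gamma^{3k}\cdot\frac12\gamma^{ks}=p$.
\end{proof}

\subsection{The last step}

\paragraph{Correctness.}
For $\ell\in[k]$ let $\theta_\ell=(1+\eta)^3(1+\delta)^\ell\,\opt_\ell$. Since
$(1+\eta)^3(1+\delta)^k\le e^{4\eta}=e^{\eps/2}\le1+\eps$, we have
\begin{equation}\label{eq:theta}
(1+\eta)^3\opt_\ell\le\theta_\ell\le(1+\eps)\opt_\ell .
\end{equation}
Define the \emph{level} of $B$ to be the largest $\ell\in[k]$ with
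$\cost(X,B)\le\theta_\ell$, or $0$ if there is none. The cost of $B$ never
increases, so its level never decreases. By~\eqref{eq:theta}, a solution of level
$k$ is $(1+\eps)$-approximate.

Suppose that a round starts with a solution $B$ of level $\ell-1<k$. Then
$\cost(X,B)>\theta_\ell\ge0$. If $\ell\ge2$, then also
\[
\theta_\ell<\cost(X,B)\le\theta_{\ell-1}\le2\,\opt_{\ell-1},
\]
and $\theta_\ell<\theta_{\ell-1}$ means that
$(1+\delta)\opt_\ell<\opt_{\ell-1}$. Hence $\ell$ and $B$ satisfy the assumptions
of Lemma~\ref{lem:dominate}. By Lemma~\ref{lem:round} and~\eqref{eq:theta}, the
round ends at level at least $\ell$ with probability at least $p$, whatever
happened in earlier rounds.

If the number of rounds were unlimited, the algorithm would therefore spend at
most $1/p$ rounds in expectation at each of the levels $0,\dots,k-1$. It would
reach level $k$ after at most $k/p$ rounds in expectation. By Markov's
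inequality, it does so within $T\ge3k/p$ rounds with probability at least
$\frac23$.

\paragraph{Running time.}
A round computes $\pi_B$, makes $k(s+1)$ draws from it, computes $\best(S,w)$ and
evaluates its cost. This takes time $\OO(k(s+2^k)nm)$. Since
$1/\gamma=192k^2/\eps$ and $s=\OO(1/\eps^2)$, we have
$T=(k/\eps)^{\OO(k/\eps^2)}$. The total time is
$(k/\eps)^{\OO(k/\eps^2)}\cdot nm$, and Theorem~\ref{thm:main} follows. \qed

\end{document}
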